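\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\labelenumii}{(\alph{enumii})}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\LH}{L^2\mathcal{H}}
\newcommand{\Vz}{\mathcal{V}_0}
\newcommand{\HdR}{H^1_{\mathrm{dR}}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\begin{center}
\textbf{\textsf{Short proofs for the image and the kernel of the Biot-Savart operator on surface currents}}
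\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
Gerner proved two theorems about divergence-free currents on a coil winding surface. Their magnetic fields are dense in the harmonic fields of a plasma domain which winds once around the enclosed solid torus, and the currents with no interior field form a space whose dimension is the genus of the surface. We give short proofs of both theorems for $C^{1,1}$-domains, including the H\"older regularity of the kernel.

Density is obtained from one orthogonal projection and two explicit test currents. The argument shows that it holds precisely when the winding number is non-zero. The kernel is determined by an energy identity and a scalar Neumann problem.}

\section{Introduction}
A stellarator confines its plasma by means of external coils. A common idealisation replaces these coils by a current sheet on a closed surface, the coil winding surface. Let this surface $S$ be the boundary of a bounded domain $\Omega\subset\R^3$. A divergence-free tangent field $j$ on $S$ produces the magnetic field
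\begin{equation}\label{BS}
\BS_S(j)(x)=\frac1{4\pi}\int_S j(y)\times\frac{x-y}{|x-y|^3}\,d\sigma(y).
\end{equation}
The plasma occupies a domain $P$ with $\overline P\subset\Omega$. One wants to know which fields on $P$ can be produced in this way, and how many currents produce the same field.

The analogous operator for volume currents, which enters the definition of helicity, was analysed by Cantarella, DeTurck and Gluck \cite{CDG01}. For surface currents both questions were answered by Gerner \cite{G24}. His later papers \cite{G25,G26} develop the theory further and quote the two main results from \cite{G24}. We prove these results here by shorter arguments, without using any statement of those papers.

The field \eqref{BS} belongs to the space $\LH(P)$ of square integrable fields on $P$ with zero curl and divergence. The first result says when it can approximate every element of that space; see Theorem \ref{image} and Corollary \ref{cases} for the precise form.

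\begin{thm}[First main result, informal version]\label{first}
Let $P$ and $\Omega$ be solid tori with $\overline P\subset\Omega$, and let $P$ wind $w$ times around $\Omega$. The fields $\BS_S(j)$ are dense in $\LH(P)$ if and only if $w\neq0$.
\end{thm}

The case $|w|=1$ is \cite[Theorem 1.1]{G24}. We keep the outline of \cite[Theorem 3.7]{G24}: a field orthogonal to the image has a scalar potential $h$, which is shown to vanish outside $\Omega$, then outside $P$, and then in $P$. The original proof needs a Hodge decomposition on $P$, an integral representation of $h$ and an approximation argument, followed by a flux computation on a cutting disc. We take $h$ from the Helmholtz decomposition of the whole space, after which all these steps can be dropped. Our tool is Lemma \ref{proj}. It is a form of the virtual-casing principle \cite{H15}, and it expresses the curl-free case of \cite[Lemma 5.5]{G24} as an orthogonal projection.

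The second result concerns the currents whose field vanishes in $\Omega$, or equivalently, by analyticity, in $P$. It is \cite[Theorem 1.4]{G24}, and its precise form is Theorem \ref{kernel}.

\begin{thm}[Second main result, informal version]\label{second}
The kernel of $\BS_S$ has dimension $g(S)$, the sum of the genera of the components of $S$. This dimension depends only on the homotopy type of $\Omega$.
\end{thm}

The proof in \cite{G24} uses an extension operator into $H(\curl,\Omega)$, a representation formula, and the Fredholm and H\"older theory of the double layer potential. We replace these by two computations of a few lines each. The ideas behind them have a history. Kernel elements are described by exterior problems in \cite{G25,G26}, and they are paired with curl-free fields in \cite[Section 5]{G24}. In scattering theory it is classical that, on smooth surfaces, the null space of the static magnetic field integral equation comes from the exterior harmonic Neumann fields \cite[Chapter 5]{CK83}. Such fields are built from current loops and a gradient correction, and Epstein et al.\ \cite{EGGKO} detect them by the periods of the vector potential. We use both devices, but need neither an integral equation nor prior knowledge of the space of exterior Neumann fields. The only boundary regularity theorem we quote is the one for the scalar Neumann problem.

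\begin{center}\textbf{Structure of the paper}\end{center}
Section 2 fixes the notation and contains the projection formula. Section 3 treats the image and Section 4 the kernel. The appendix derives two standard facts about Neumann fields on $C^{1,1}$-domains.

\section{Notation and definitions}
Throughout, $\Omega$ and $P$ are bounded $C^{1,1}$-domains in $\R^3$ with $\overline P\subset\Omega$. The boundary $S=\partial\Omega$ may be disconnected. Its outer unit normal is $\N$, and $E:=\R^3\setminus\overline\Omega$. We write $\chi_UX$ for the extension by zero of a field $X$ on $U$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^3)$. We use the standard theory of Sobolev spaces on bounded Lipschitz domains, including the fact that a function whose gradient is in $L^2$ lies in $H^1$.

The space $L^2\Vz(S)$ consists of the square integrable tangent fields $j$ with
\begin{equation}\label{divfree}
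\int_S j\cdot\nabla\phi\,d\sigma=0
\end{equation}
for all $\phi\in C_c^\infty(\R^3)$, and hence, by the trace theorem, for all $\phi\in H^2(\Omega)$. The subspace $\Vz(S)$ consists of those $j$ which are as regular as $\N$: Lipschitz in general, and smooth if $S$ is smooth. We set
\[
\Ker(\BS_S):=\{j\in L^2\Vz(S)\mid \BS_S(j)=0\text{ in }\Omega\}.
\]
The harmonic Neumann fields $\HN(P)$ are the elements of $\LH(P)$ orthogonal to $\nabla H^1(P)$. Equivalently, $\dv(\chi_PB)=0$ in $\R^3$. By Lemma \ref{hodge} such fields are of class $H^1$, so this agrees with the definition in \cite{G24}.

\paragraph{Topology.}
Let $\HdR(\Omega)$ be the space of smooth curl-free fields on $\Omega$ modulo gradients. We quote the following classical facts, as does \cite{G24}. The space $\HdR(\Omega)$ is a homotopy invariant, it is dual to $H_1(\Omega;\R)$ by integration over loops, and it has dimension $g(S)$; see \cite{CDG02,BFG12}. If $\partial P$ is connected, then so is $\R^3\setminus\overline P$, by the Jordan-Brouwer theorem.

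Let $Z$ be the space of fields in $C_c^\infty(\R^3,\R^3)$ which are curl-free near $\overline\Omega$. \emph{Every class in $\HdR(\Omega)$ has a representative in $Z$.} Indeed, let $\Phi_t$ be the flow of a smooth compactly supported field which points strictly into $\Omega$ along $S$. If $\omega$ is a closed $1$-form on $\Omega$, then $\Phi_1^*\omega$ is closed on the neighbourhood $\Phi_1^{-1}(\Omega)$ of $\overline\Omega$. It is cohomologous to $\omega$ on $\Omega$ through the homotopy $\Phi_t$, and it remains to multiply it by a cut-off function.

\paragraph{Potentials.}
For a compactly supported, divergence-free vector measure $\mu$ put $A_\mu:=\frac1{4\pi|x|}*\mu$ and $B_\mu:=\curl A_\mu$. These fields are locally integrable and smooth off the support of $\mu$. They are of order $|x|^{-1}$ and $|x|^{-2}$ at infinity. Since $\dv A_\mu=0$, we have Amp\`ere's law $\curl B_\mu=-\Delta A_\mu=\mu$, that is,
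\begin{equation}\label{ampere}
\int_{\R^3}B_\mu\cdot\curl\psi\,dx=\int\psi\cdot d\mu\qquad\text{for all }\psi\in C_c^\infty(\R^3,\R^3).
\end{equation}
For $\mu=j\,d\sigma$ with $j\in L^2\Vz(S)$ we write $A_j$ for $A_\mu$; here $B_\mu=\BS_S(j)$. The trace theorem gives $j\,d\sigma\in H^{-1}(\R^3)$. Hence $A_j\in H^1_{\mathrm{loc}}(\R^3)$, and by the decay at infinity $\BS_S(j)\in L^2(\R^3)$.

\paragraph{The projection formula.}
Let $\PP$ be the orthogonal projection of $L^2(\R^3,\R^3)$ onto the divergence-free fields, that is, the Fourier multiplier $I-\xi\xi^T/|\xi|^2$. Then $\PP F$ is the only divergence-free $L^2$-field with the same curl as $F$. Moreover $F-\PP F=\nabla h$ for some $h\in H^1_{\mathrm{loc}}(\R^3)$ with $\Delta h=\dv F$.

\begin{lem}\label{proj}
Let $U$ be $\Omega$ or $E$, with outer unit normal $n$. Let $X\in L^2(U)$ be curl-free and of class $H^1$ on bounded parts of $U$. Then $j:=X\times n$ belongs to $L^2\Vz(S)$, and
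\[
\BS_S(j)=\PP(\chi_UX)\quad\text{in }\R^3.
\]
\end{lem}
\begin{proof}
Gauss' theorem gives $\int_UX\cdot\curl\psi\,dx=\int_Sj\cdot\psi\,d\sigma$ for all test fields $\psi$. The choice $\psi=\nabla\phi$ yields \eqref{divfree}. By \eqref{ampere}, the divergence-free $L^2$-field $\BS_S(j)$ has the same curl as $\chi_UX$.
\end{proof}

\section{Density of the image}
\subsection{The orthogonal complement of the image}
The following theorem contains \cite[Theorem 3.7]{G24}.

\begin{thm}\label{image}
Let $\partial P$ be connected. For $B\in\LH(P)$ the following are equivalent.
\begin{enumerate}
\item $\int_PB\cdot\BS_S(j)\,dx=0$ for all $j\in L^2\Vz(S)$.
\item $\int_PB\cdot\BS_S(j)\,dx=0$ for all $j\in\Vz(S)$.
\item $B\in\HN(P)$, and $\int_PB\cdot\Gamma\,dx=0$ for every smooth curl-free field $\Gamma$ on $\Omega$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\BS_S(j)$ is smooth and curl-free in $\Omega$, (iii) implies (i), and (i) implies (ii) trivially.

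Assume (ii). Extend $B$ by zero and write $B-\PP B=\nabla h$. As $\Delta h=\dv B$, the function $h$ is harmonic off $\partial P$, and in particular smooth near $\overline E$. By Lemma \ref{proj}, the current $\N\times\nabla h$ lies in $\Vz(S)$ and has the field $\PP(\chi_E\nabla h)$. Since $\PP$ is self-adjoint and $B=0$ on $E$,
\[
0=\langle B,\PP(\chi_E\nabla h)\rangle=\langle B-\nabla h,\chi_E\nabla h\rangle=-\int_E|\nabla h|^2\,dx.
\]
By analyticity, $\nabla h=0$ on the connected set $\R^3\setminus\overline P$. After subtracting a constant, $h=0$ there. Then $h|_P$ is a harmonic function in $H^1_0(P)$, so it vanishes too. Thus $B=\PP B$, which means that $B\in\HN(P)$.

For $\Gamma\in Z$ we now test with $\Gamma\times\N\in\Vz(S)$. Lemma \ref{proj} gives
\[
0=\langle B,\PP(\chi_\Omega\Gamma)\rangle=\langle B,\chi_\Omega\Gamma\rangle=\int_PB\cdot\Gamma\,dx.
\]
Any smooth curl-free field on $\Omega$ differs from an element of $Z$ by a gradient, and $B$ is orthogonal to gradients. This proves (iii).
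\end{proof}

\subsection{Proof of Theorem \ref{first}}
Let $\rho:\HdR(\Omega)\to\HdR(P)$ be the restriction map.

\begin{cor}\label{criterion}
Let $\partial P$ be connected. The space $\BS_S(\Vz(S))$ is dense in $\LH(P)$ if and only if $\rho$ is surjective. The same holds for $\BS_S(L^2\Vz(S))$.
\end{cor}
\begin{proof}
Let $\rho$ be surjective and let $B$ satisfy (iii). Then $B=\Gamma+\nabla\phi$ on $P$, with $\Gamma$ smooth and curl-free on $\Omega$ and $\phi\in H^1(P)$. Both summands are orthogonal to $B$, so $B=0$.

If $\rho$ is not surjective, identify $\HdR(P)$ with $\HN(P)$ by Lemma \ref{hodge}, and choose $B\neq0$ in $\HN(P)$ orthogonal to the range of $\rho$. Being orthogonal to gradients as well, $B$ satisfies (iii).
\end{proof}

If $\overline P$ and $\overline\Omega$ are solid tori $D^2\times S^1$, the core curve of $P$ is homologous in $\Omega$ to $w$ times the core curve of $\Omega$. The integer $w$, defined up to sign, is the \emph{winding number}. A closed curve on the boundary of a solid torus is \emph{poloidal} if it is homotopic there to $\partial D^2\times\{\mathrm{pt}\}$. The next statement contains Theorem \ref{first} and all cases of \cite[Corollary 3.10]{G24}.

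\begin{cor}\label{cases}
Let $\partial P$ be connected.
\begin{enumerate}
\item If $S$ is a sphere, the image is dense in $\LH(P)$ if and only if $\partial P$ is a sphere.
\item If $\overline P$ is a ball, the image is dense.
\item If $\overline P$ and $\overline\Omega$ are solid tori, the image is dense if and only if $w\neq0$. Suppose in particular that a poloidal curve $\gamma_1\subset S$ bounds a disc $D\subset\Omega$.
\begin{enumerate}
\item If $D\cap\overline P=\emptyset$, then $w=0$ and the image is not dense.
\item If $D\cap P$ is a disc bounded by a poloidal curve $\gamma_2\subset\partial P$, then $|w|=1$ and the image is dense.
\end{enumerate}
\end{enumerate}
\end{cor}
\begin{proof}
We apply Corollary \ref{criterion}. In (i) the domain of $\rho$ is zero and its target has dimension $g(\partial P)$. In (ii) the target is zero. In (iii) both spaces are one-dimensional, and in the bases dual to the core curves $\rho$ is multiplication by $w$.

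Let $c$ be the core of $P$. A poloidal curve has linking number $\pm1$ with the core of its solid torus, so $\lk(c,\gamma_1)=\pm w$. In case (a), $\gamma_1$ bounds a disc which misses $c$, and so $w=0$. In case (b), $\gamma_1$ and $\gamma_2$ bound the annulus $\overline D\setminus P$, which misses $c$. Hence $\lk(c,\gamma_1)=\pm\lk(c,\gamma_2)=\pm1$.
\end{proof}

\section{The kernel}
The following theorem contains \cite[Theorem 5.1]{G24}.

\begin{thm}\label{kernel}
For every bounded $C^{1,1}$-domain $\Omega\subset\R^3$, the map
\[
\Psi:\Ker(\BS_S)\to\HdR(\Omega),\qquad j\mapsto[A_j|_\Omega],
\]
is an isomorphism. Consequently
\[
\dim\Ker(\BS_S)=\dim\HN(\Omega)=g(S),
\]
and this number is a homotopy invariant of $\Omega$. Every element of the kernel is of class $C^{0,\alpha}$ for all $0<\alpha<1$.
\end{thm}

The map $\Psi$ is well defined, because $\curl A_j=\BS_S(j)=0$ in $\Omega$. By Lemma \ref{hodge} and the facts quoted in Section 2, $\dim\HN(\Omega)=\dim\HdR(\Omega)=g(S)$. It therefore suffices to show that $\Psi$ is injective and that the kernel contains $g(S)$ linearly independent currents with the stated regularity.

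\subsection{$\dim\Ker(\BS_S)\le g(S)$}
Suppose that $A_j=\nabla\phi$ in $\Omega$. Since $A_j\in H^1(\Omega)$, we have $\phi\in H^2(\Omega)$. For $\mu=j\,d\sigma$, formula \eqref{ampere} extends by density to compactly supported $\psi\in H^1(\R^3)$. Take $\psi=\eta(x/R)A_j$, where $\eta\in C_c^\infty(\R^3)$ equals $1$ near the origin. By the decay of $A_j$ and $\BS_S(j)$, the term containing $\nabla\eta$ is $O(R^{-1})$. Letting $R\to\infty$ and using \eqref{divfree}, we obtain
\[
\int_{\R^3}|\BS_S(j)|^2\,dx=\int_Sj\cdot A_j\,d\sigma=\int_Sj\cdot\nabla\phi\,d\sigma=0.
\]
Thus $j\,d\sigma=\curl\BS_S(j)=0$, and $\Psi$ is injective.\qed

\subsection{$\dim\Ker(\BS_S)\ge g(S)$}
Let $\gamma$ be a smooth loop in $\Omega$, and let $B_\gamma$ be the field $B_\mu$ of a unit current along $\gamma$. It is smooth near $\overline E$, and it is curl-free and square integrable in $E$. Let $Y_\gamma$ be the component of $B_\gamma$ in $L^2(E)$ orthogonal to all $\nabla\phi|_E$ with $\phi\in C_c^\infty(\R^3)$, and put
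\[
j_\gamma:=\N\times Y_\gamma.
\]
By Lemma \ref{neumann}, Lemma \ref{proj} applies to $Y_\gamma$, and $j_\gamma\in C^{0,\alpha}$ for all $0<\alpha<1$. By construction $\chi_EY_\gamma$ is divergence-free in $\R^3$. Therefore
\[
\BS_S(j_\gamma)=\PP(\chi_EY_\gamma)=\chi_EY_\gamma,
\]
and $j_\gamma$ lies in the kernel.

For $\Gamma\in Z$, the field $\curl\Gamma$ is divergence-free and compactly supported in $E$. It is thus orthogonal to $B_\gamma-Y_\gamma$, which is a limit of gradients. Two applications of \eqref{ampere} give
\[
\int_Sj_\gamma\cdot\Gamma\,d\sigma=\int_EY_\gamma\cdot\curl\Gamma\,dx=\int_EB_\gamma\cdot\curl\Gamma\,dx=\oint_\gamma\Gamma.
\]
Choose loops $\gamma_1,\dots,\gamma_{g(S)}$ which form a basis of $H_1(\Omega;\R)$, and fields $\Gamma_k\in Z$ which represent the dual basis of $\HdR(\Omega)$. Then $\int_Sj_{\gamma_i}\cdot\Gamma_k\,d\sigma=\delta_{ik}$, so the $j_{\gamma_i}$ are linearly independent. This completes the proof of Theorem \ref{kernel}.\qed

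\begin{rem}
In \cite{G24} the space $L^2\Vz(S)$ is also described as the closure of $\Vz(S)$, and Theorem \ref{second} is stated for smooth surfaces and smooth currents. Both versions follow. Indeed, $j_\gamma=\N\times(B_\gamma-\nabla u)$, where $u$ is the $H^2$-solution of the Neumann problem in Lemma \ref{neumann}. Smooth approximation of $u$ shows that $j_\gamma$ is an $L^2$-limit of elements of $\Vz(S)$. If $S$ is smooth, then $u$ is smooth up to $S$ by higher elliptic regularity, and so $j_\gamma$ is smooth.
\end{rem}

\appendix
\section{Regularity and the Hodge isomorphism}
We use the following textbook result \cite[Theorem 2.4.2.7]{Gr85}. \emph{Let $V$ be a bounded $C^{1,1}$-domain, $2\le p<\infty$, $f\in L^p(V)$ and $b\in W^{1-1/p,p}(\partial V)$. Then the problem $v-\Delta v=f$, $\partial_nv=b$ has a solution in $W^{2,p}(V)$.} This solution is necessarily the unique weak solution in $H^1(V)$.

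\begin{lem}\label{neumann}
Let $U$ be $\Omega$ or $E$. Let $F$ be smooth near $\overline U$, and curl-free and square integrable in $U$. Let $Y$ be the component of $F$ in $L^2(U)$ orthogonal to all $\nabla\phi|_U$ with $\phi\in C_c^\infty(\R^3)$. Then $Y$ is curl-free in $U$, and for every open ball $K\supset\overline\Omega$ we have $Y=F-\nabla u$ on $U\cap K$, with $u\in W^{2,p}(U\cap K)$ for all $p<\infty$. In particular, $Y|_S\in C^{0,\alpha}$ for all $0<\alpha<1$.
\end{lem}
\begin{proof}
By definition $F-Y$ is an $L^2$-limit of gradients and $\dv(\chi_UY)=0$ in $\R^3$. So $Y$ is curl-free and divergence-free in $U$, and hence smooth there.

Let $V$ be one of the finitely many components of $U\cap K$; it is a bounded $C^{1,1}$-domain. By Poincar\'e's inequality, $F-Y=\nabla u$ on $V$ with $u\in H^1(V)$. Because $\dv(\chi_UY)=0$, the function $u$ is a weak solution of
\[
u-\Delta u=u-\dv F\ \text{ in }V,\qquad
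\partial_nu=\begin{cases}F\cdot n&\text{on }\partial V\cap S,\\ (F-Y)\cdot n&\text{on }\partial V\cap\partial K.\end{cases}
\]
The boundary datum is Lipschitz and $u\in H^1(V)\subset L^6(V)$. The quoted theorem gives $u\in W^{2,6}(V)\subset L^\infty(V)$, and a second application gives $u\in W^{2,p}(V)$ for all $p<\infty$. The last claim is Morrey's embedding.
\end{proof}

\begin{lem}\label{hodge}
For every bounded $C^{1,1}$-domain $\Omega$, the natural map $\HN(\Omega)\to\HdR(\Omega)$ is an isomorphism, and $\HN(\Omega)\subset H^1(\Omega,\R^3)$.
\end{lem}
\begin{proof}
A Neumann field which is a gradient is orthogonal to itself, so the map is injective. Every class has a representative $F\in Z$, and Lemma \ref{neumann} with $U=\Omega$ turns $F$ into a Neumann field of class $H^1$ in the same class.
\end{proof}

\end{document}
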